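# Band-Limited Mimicry of the Sine Process: Supports, Small Gaps and Large Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point process on the line *mimics* the sine process at bandwidth $B$ if, for every $n$, the $n$-point correlations of the two processes agree on all test functions with spectrum in $[-B,B]^n$. Lagarias and Rodgers introduced this notion in connection with the Alternative Hypothesis for the zeros of the Riemann zeta function. They asked which lattices can carry such a process, how well separated its points can be, and whether its gaps can be bounded. We answer all three questions for every $B>0$. A closed set carries a mimicking process if and only if it carries a positive measure that integrates all functions of bandwidth $1+B$ exactly. For the lattice $a\mathbb Z$, this means $a(1+B)\le1$. The largest possible separation is $1/(1+B)$, so at bandwidth one the spacing $1/2$ of the Alternative Hypothesis is extremal. The gaps cannot be bounded. We also give a conditional application to the zeros of the zeta function, and solve the lattice problem for determinantal processes in $\mathbb R^d$ with convex spectrum.

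## I. Introduction

Consider a random configuration of points on the real line, and an observer who can measure its correlations only through test functions of bandwidth $B$ in each variable. The observer wants to know whether the configuration comes from the *sine process*, whose $n$-point correlation function is

$$R_n(x_1,\dots,x_n)=\det\big[S(x_i-x_j)\big]_{i,j=1}^n,\qquad S(x)=\frac{\sin\pi x}{\pi x}.$$

This process describes the eigenvalues of large random unitary matrices and, conjecturally, the rescaled zeros of the zeta function [11]. A process that passes all the observer's tests will be called a *$B$-mimic*.

The restriction on the observer is suggested by number theory, where the correlations of the zeros have been computed only for certain band-limited test functions [11], [13]. These computations do not exclude the Alternative Hypothesis, under which the gaps are asymptotically multiples of $1/2$. Indeed, Lagarias and Rodgers [8], and independently Tao [15], exhibited models on $\frac12\mathbb Z$ with the same band-limited statistics. The value $1/2$ is of special interest because sufficiently many smaller gaps would give strong lower bounds for class numbers [5].

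In [9], Lagarias and Rodgers studied the general problem. They constructed a $B$-mimic on $a\mathbb Z$ when $a(1+B)\le1$. They showed that this condition is necessary when $a\le1/2$, and that for $a>1/2$ there is no mimic with $B\ge1/(2a)$. This left the region

$$a>\frac12,\qquad \frac{1-a}{a}<B<\frac1{2a},\tag{1}$$

which contains arbitrarily coarse lattices. For $1$-mimics with unrestricted support, they asked for the largest possible separation $\mu$ between points, suggesting that it might be $1/2$. They also asked whether the least possible upper bound $\lambda$ on the gaps is finite. To our knowledge, these questions have remained open.

We show that no mimic exists anywhere in the region (1). This follows from a characterization of all closed sets that carry a $B$-mimic. We then show that $\mu=1/2$ and $\lambda=\infty$. At a general bandwidth, the two values are $1/(1+B)$ and $\infty$.

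Our starting point is an idea that Vatedka, Kashyap and Thangaraj [16] used to obtain perfect secrecy against a relay. They sample a band-limited density on the cosets of a lattice. By Poisson summation, the samples reproduce the low frequencies of the density exactly, so a band-limited observation cannot tell which coset was used. In our problem, the density to be sampled is $R_n$. It has bandwidth $1$ in each variable and the test function adds $B$, so sampling at rate $1+B$ goes undetected.

The main work is to prove that nothing does better than sampling. The difficulty is that the observer has only bandwidth $B$ at his disposal. We recover the missing unit from the sine process itself. Summing the correlations of all orders gives access to the products $f|g|^2$, where $f$ has bandwidth $B$ and $g$ has bandwidth $1/2$. We then show that a truncated sampling series at any rational rate between $1$ and $1+B$ can be factored to fit this form, by dividing the zeros of a sine function between the two factors.

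Several of the tools have earlier origins. The sufficiency of $a(1+B)\le1$ is due to [9]. Detecting unusual gaps by a weighted average goes back to Montgomery and Odlyzko [12], and the reweighting of determinantal processes by products over their points was studied by Bufetov [2]. Positive measures that integrate band-limited functions exactly also occur in the dual of Turán's extremal problem [7].

### Organization of the paper

Section II fixes notation, and Section III states the problem precisely. Section IV treats prescribed supports, with the main result in Theorem 1. Section V treats small and large gaps, with the main result in Theorem 2. Sections VI and VII contain the application to the zeta function and the extension to $\mathbb R^d$, and Section VIII concludes. Four of the proofs are placed in appendices.

## II. Definitions and Notation

We write $\hat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$, and call the support of $\hat f$ the *spectrum* of $f$. The spectrum of a product lies in the sum of the spectra. In particular, multiplication by a polynomial does not enlarge the spectrum. The $L^2$ norm is denoted by $\|\cdot\|$.

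### A. Band-Limited Functions

Let $\mathcal S_b$ be the space of Schwartz functions on $\mathbb R$ with spectrum in $[-b,b]$. Let $\mathcal H_W$ be the space of $L^2$ functions with spectrum in $[-W/2,W/2]$, and put $\mathcal H=\mathcal H_1$. We use three standard facts.

**(F1)** The elements of $\mathcal H_W$ are the entire functions of exponential type at most $\pi W$ that are square integrable on $\mathbb R$. The subspace $\mathcal S_{W/2}$ is dense. The functions $s_k(x)=\sqrt W\,S(Wx-k)$, $k\in\mathbb Z$, form an orthonormal basis, and $\sum_ks_k(x)^2=W$. Hence norm convergence implies uniform convergence.

**(F2)** Every nonnegative $F\in\mathcal S_W$ equals $|G|^2$ for some $G\in\mathcal H_W$. This is Akhiezer's factorization theorem [1, Sec. 7.5].

**(F3)** Let $\Lambda\subset\mathbb R^d$ be a lattice with dual $\Lambda^*$. If $F$ is a Schwartz function and $\hat F=0$ on $\Lambda^*\setminus\{0\}$, then

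$$(\det\Lambda)\sum_{k\in\Lambda}F(k+s)=\int F\qquad\text{for every }s.$$

This is the case of Poisson summation on which [16] rests.

Fix $w\in\mathcal S_1$ with $0<w\le1=w(0)$. To obtain one, convolve $|\psi|^2$ with a Gaussian, where $0\ne\psi\in\mathcal S_{1/2}$, and then translate and normalize. On $\mathbb R^d$, put $w_R(x)=\prod_jw(x_j/R)$. Its spectrum lies in $[-1/R,1/R]^d$.

**Lemma 1.** *Let $b>0$, and let $f$ be a bounded function on $\mathbb R^d$ that decays faster than every power. There is a strictly positive Schwartz function $M\ge|f|$ with spectrum in $[-b,b]^d$.*

*Proof.* Put $c_k=e^{-|k|}+\sup_{k+[0,1]^d}|f|$, and take a large multiple of $\sum_{k\in\mathbb Z^d}c_kw_{1/b}(x-k)$. ∎

For a bounded real function $f$, define the self-adjoint operator $T_f$ on $\mathcal H$ by $\langle T_fg,g\rangle=\int f|g|^2$. With $S_x=S(\cdot-x)$, we have $g(x)=\langle g,S_x\rangle$. If $f$ is also integrable, then $T_f=\int f(x)\langle\cdot,S_x\rangle S_x\,dx$ is of trace class, with trace $\int f$. Fredholm's expansion reads

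$$\det(I+T_f)=\sum_{n\ge0}\frac1{n!}\int f(x_1)\cdots f(x_n)R_n(x)\,dx.\tag{2}$$

### B. Point Processes

A point process $\Xi=\{x_i\}$ is a random locally finite multiset. We do not assume stationarity. We write $\sum^*\eta$ for the sum of $\eta(x_{i_1},\dots,x_{i_n})$ over all $n$-tuples of distinct indices.

We need the Macchi–Soshnikov existence theorem [10], [14], in the form given for general measures in [6].

**(F4)** Let $\nu$ be a positive Radon measure on $\mathbb R^d$. Let $K$ be a continuous Hermitian kernel whose operator on $L^2(\nu)$ lies between $0$ and $I$. Then there is a point process without multiple points, contained in the support of $\nu$, such that $\mathbb E\sum^*\eta=\int\eta\,\det[K(x_i,x_j)]\,d\nu^{\otimes n}$ for all $n$ and all measurable $\eta\ge0$.

## III. Description of the Problem

Throughout, $B>0$.

**Definition 1.** A point process $\Xi$ on $\mathbb R$ is a *$B$-mimic* if, for every $n\ge1$ and every Schwartz function $\eta$ with spectrum in $[-B,B]^n$, we have $\mathbb E\sum^*|\eta|<\infty$ and

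$$\mathbb E\sum\nolimits^*\eta=\int\eta\,R_n.\tag{3}$$

A closed set $E$ *carries* $\Xi$ if $\Xi\subset E$ almost surely.

By Lemma 1 and (3), each moment of the number of points in $[x,x+1]$ is bounded uniformly in $x$. Thus the moment condition imposed in [9] holds automatically. The questions are the following.

- **(Q1)** Which lattices, or more generally which closed sets, carry a $B$-mimic?
- **(Q2)** What is the supremum $\mu(B)$ of those $\delta$ for which some $B$-mimic almost surely has all gaps at least $\delta$?
- **(Q3)** What is the infimum $\lambda(B)$ of those $\ell$ for which some $B$-mimic almost surely has all gaps at most $\ell$?

We will use the conditions (3) through the next identity, which combines all values of $n$.

**Lemma 2.** *Let $\Xi$ be a $B$-mimic, and let $f\in\mathcal S_B$ be real. Then $\mathbb E\prod_i(1+|f(x_i)|)<\infty$, and*

$$\mathbb E\prod_i\big(1+f(x_i)\big)=\det(I+T_f).\tag{4}$$

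*Proof.* Choose $M\in\mathcal S_B$ with $M\ge|f|$. Hadamard's inequality gives $0\le R_n\le1$. Expanding the product and applying (3) to $M^{\otimes n}$, we get

$$\mathbb E\prod_i(1+|f(x_i)|)\le\sum_n\frac1{n!}\Big(\int M\Big)^n<\infty .$$

We may therefore expand the left side of (4) and take expectations term by term. By (3), the result is the series (2). ∎

## IV. Mimicry on a Prescribed Set

**Definition 2.** A positive Radon measure $\nu$ on $\mathbb R$ is *$W$-exact* if every $F\in\mathcal S_W$ is $\nu$-integrable and $\int F\,d\nu=\int F$.

By Lemma 1, such a measure has uniformly bounded mass on unit intervals. By (F3), the measure $a\sum_k\delta_{ak}$ is $W$-exact when $aW\le1$. This section is devoted to the following answer to (Q1).

**Theorem 1.** *A closed set $E\subset\mathbb R$ carries a $B$-mimic if and only if it contains the support of a $(1+B)$-exact measure. In particular:*

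*(a) every open interval of length greater than $1/(1+B)$ contains a point of any given $B$-mimic with positive probability;*

*(b) the lattice $a\mathbb Z$ carries a $B$-mimic if and only if $a(1+B)\le1$.*

### A. Construction by Sampling

**Proposition 1.** *If $\nu$ is $(1+B)$-exact, then its support carries a $B$-mimic without multiple points.*

*Proof.* For $g\in\mathcal S_{1/2}$ we have $|g|^2\in\mathcal S_1$, so $\int|g|^2d\nu=\|g\|^2$. By (F1), restriction therefore defines an isometry $J:\mathcal H\to L^2(\nu)$. The orthogonal projection $JJ^*$ has kernel $S(x-y)$. By (F4), there is a process with

$$\mathbb E\sum\nolimits^*\eta=\int\eta R_n\,d\nu^{\otimes n}.$$

In each term of the determinant $R_n$, a given variable occurs in at most two nonconstant factors, each of bandwidth $1/2$. If $\eta$ is as in Definition 1, then $\eta R_n$ is a Schwartz function of bandwidth $1+B$ in each variable. Replacing $\nu$ by Lebesgue measure one variable at a time gives (3). ∎

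### B. A Positivity Constraint

**Proposition 2.** *Suppose that $E$ carries a $B$-mimic. If $f\in\mathcal S_B$ is real and $f\ge0$ on $E$, then*

$$\int f|g|^2\ge0\qquad\text{for every }g\in\mathcal H.\tag{5}$$

*Proof.* For $t\ge0$, every factor $1+tf(x_i)$ is at least $1$. Hence $\det(I+tT_f)\ge1$, by (4). If (5) failed, the compact self-adjoint operator $T_f$ would have an eigenvalue $-\theta<0$. The determinant would then vanish at $t=1/\theta$. ∎

### C. Splitting the Bandwidth

To exploit (5), we must show that the products $f|g|^2$ can stand in for general functions of bandwidth below $1+B$. The first step is a factorization.

**Lemma 3.** *Let $W>1$ be rational, and let $n\ge0$. There are real trigonometric polynomials $u$ and $v$ such that*

1. *$\sin\pi Wx=u(x)v(x)$;*
2. *$u$ has spectrum in $[-\frac12,\frac12]$, and $v$ has spectrum in $[-\frac{W-1}2,\frac{W-1}2]$;*
3. *$u(k/W)=0$ for all integers $|k|\le n$.*

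*Proof.* Write $W=P/Q$ with integers $P>Q\ge2n+1$, not necessarily coprime. The multiplication formula for the sine gives

$$\sin\pi Wx=\pm2^{P-1}\prod_{k=-n}^{P-n-1}\sin\frac{\pi(Wx-k)}{P}.$$

Each factor has frequencies $\pm1/(2Q)$. Let $u$ be the product of the first $Q$ factors. Let $v$ be the product of the constant and the other $P-Q$ factors. ∎

Since $s_k(x)=(-1)^k\sqrt W\sin(\pi Wx)/(\pi(Wx-k))$, the lemma has the following consequence. Put

$$g_0(x)=\frac{u(x)}{\prod_{|k|\le n}(Wx-k)}.$$

Every $G$ in the span of $s_{-n},\dots,s_n$ can be written as

$$G=p\,v\,g_0,\qquad p\text{ a polynomial of degree at most }2n.\tag{6}$$

By (F1), both $g_0$ and $pg_0$ belong to $\mathcal H$.

Truncating a sampling series can destroy positivity far from the origin. The next lemma provides a cutoff that prevents this. We state it in $\mathbb R^d$ for later use.

**Lemma 4.** *Let $E\subset\mathbb R^d$ be closed. Let $G_1,G_2$ be bounded continuous $L^2$ functions with $|G_1|>|G_2|$ on $E$ and $\|G_1\|<\|G_2\|$. Suppose that $G_{j,n}\to G_j$ uniformly for $j=1,2$, and put*

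$$F_{R,n}=w_R^3\left(|G_{1,n}|^2-\Big(1-\frac{|x|^2}{R^2}\Big)|G_{2,n}|^2\right).$$

*For every sufficiently large $R$, there is an $n$ such that $\int F_{R,n}<0$ and $F_{R,n}>0$ on $E\cap\{|x|\le R\}$.*

*Proof.* Define $F_R$ by the same formula with $G_j$ in place of $G_{j,n}$. As $R\to\infty$, the functions $w_R^3$ and $w_R^3(1-|x|^2/R^2)$ remain uniformly bounded and tend to $1$ pointwise. Hence $\int F_R\to\|G_1\|^2-\|G_2\|^2<0$. Fix any $R$ with $\int F_R<0$.

On the compact set $E\cap\{|x|\le R\}$ we have $F_R\ge w_R^3(|G_1|^2-|G_2|^2)>0$. Since $F_{R,n}\to F_R$ uniformly and in $L^1$, both strict inequalities hold for large $n$. ∎

We also need a duality statement, proved in Appendix A.

**Lemma 5.** *Let $E\subset\mathbb R$ be closed. Suppose that $\int F\ge0$ for every real $F\in\bigcup_{W<W_0}\mathcal S_W$ that is nonnegative on $E$. Then $E$ contains the support of a $W_0$-exact measure.*

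### D. Proof of Theorem 1

Sufficiency is Proposition 1. For necessity, suppose that $E$ carries a $B$-mimic. We verify the hypothesis of Lemma 5 with $W_0=1+B$.

If it fails, there are a rational $W\in(1,1+B)$ and a real $F\in\mathcal S_W$ with $F\ge0$ on $E$ and $\int F<0$. Choose a strictly positive $M\in\mathcal S_W$ with $M\ge|F|$, and then $\epsilon>0$ with $\int(F+\epsilon M)<0$. By (F2),

$$F+(1+\epsilon)M=|G_1|^2,\qquad M=|G_2|^2,\qquad G_1,G_2\in\mathcal H_W .$$

Thus $|G_1|>|G_2|$ on $E$, while $\|G_1\|<\|G_2\|$.

Let $G_{j,n}$ be the projection of $G_j$ onto the span of $s_{-n},\dots,s_n$. Choose $R$ and $n$ by Lemma 4, with $R$ so large that $W-1+3/R\le B$. Write $G_{j,n}=p_jvg_0$ as in (6), and define

$$f=w_R^3\,v^2\left(|p_1|^2-\Big(1-\frac{x^2}{R^2}\Big)|p_2|^2\right).$$

Then $f\in\mathcal S_B$ is real, and $f|g_0|^2=F_{R,n}$. This identity shows that $f>0$ on $E\cap[-R,R]$. For $|x|\ge R$, the definition of $f$ shows that $f\ge0$. So $f\ge0$ on $E$, but $\int f|g_0|^2<0$. This contradicts Proposition 2, and proves the characterization.

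For (a), it is enough to show that a $W$-exact measure gives positive mass to every open interval of length $\ell>1/W$. By translation, take the interval to be $(-\ell/2,\ell/2)$. We use the band-limited density of least variance, which in [16] determines the transmit power. If $\hat G(\xi)=\cos(\pi\xi/W)$ on $[-W/2,W/2]$ and $\hat G=0$ elsewhere, then

$$\int x^2|G|^2=\frac{\|\hat G'\|^2}{4\pi^2}=\frac{\|G\|^2}{4W^2}.$$

Approximating $\hat G$ in $H^1_0(-W/2,W/2)$ by smooth compactly supported functions, we obtain $G\in\mathcal S_{W/2}$ for which $(x^2-\ell^2/4)|G|^2$ has negative integral. This function lies in $\mathcal S_W$ and is nonnegative outside the interval. So the interval has positive mass.

Part (b) follows from (a), (F3) and Proposition 1. ∎

## V. Small and Large Gaps

We now drop all restrictions on the support and turn to (Q2) and (Q3). Appendix B shows that a $B$-mimic is almost surely unbounded in both directions. We may thus list its points as $\cdots\le x_0\le x_1\le\cdots$.

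**Theorem 2.** *Let $\Xi$ be a $B$-mimic.*

*(a) For every $\delta>1/(1+B)$ and every $m\ge1$, with positive probability $x_{i+m}-x_i<m\delta$ for some $i$.*

*(b) Every bounded interval is free of points of $\Xi$ with positive probability.*

*Consequently,*

$$\mu(B)=\frac1{1+B},\qquad\lambda(B)=\infty .$$

### A. Reweighting the Process

Let $f\in\mathcal S_b$ be nonnegative, where $b<B$, and put $h=1+f$. By Lemma 2, we may define a probability measure $\Pr_h$, with expectation $\mathbb E_h$, by

$$d\Pr\nolimits_h=\frac{\prod_ih(x_i)}{\det T_h}\,d\Pr .$$

It has the same null events as $\Pr$. Define also

$$\rho_h(x)=\sup_{0\ne g\in\mathcal H}\frac{h(x)|g(x)|^2}{\int h|g|^2}.\tag{7}$$

**Lemma 6.** *We have $\rho_h\le1+B$. For every nonnegative $\phi\in\mathcal S_{B-b}$,*

$$\mathbb E_h\sum_i\phi(x_i)=\int\phi\,\rho_h.\tag{8}$$

*Proof.* If $g\in\mathcal S_{1/2}$, then $F=h|g|^2$ is a nonnegative element of $\mathcal S_{1+B}$. Applying (F3) on the coset through $x$, we get

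$$F(x)\le\sum_kF\Big(x+\frac k{1+B}\Big)=(1+B)\int F .$$

The first claim follows by density.

For the second, note that $f+th\phi\in\mathcal S_B$. By (4), for $t\ge0$,

$$\mathbb E\prod_ih(x_i)\big(1+t\phi(x_i)\big)=\det(T_h+tT_{h\phi}).$$

The left side is an everywhere convergent power series in $t$ with nonnegative coefficients. Since $T_h\ge I$ is invertible, comparison of the coefficients of $t$ gives

$$\mathbb E_h\sum_i\phi(x_i)=\operatorname{tr}(T_h^{-1}T_{h\phi})=\int h(x)\phi(x)\langle T_h^{-1}S_x,S_x\rangle\,dx.$$

Finally, $\langle T_h^{-1}S_x,S_x\rangle=\sup_{g\neq0}|\langle g,S_x\rangle|^2/\langle T_hg,g\rangle$ by the Cauchy–Schwarz inequality. ∎

To prove Theorem 2, we choose weights that bring $\rho_h$ close to its two extreme values, $1+B$ and $0$.

### B. Proof of Theorem 2(a)

Suppose that almost surely $x_{i+m}-x_i\ge m\delta$ for all $i$. Then $\Xi$ is a union of $m$ sequences, each with gaps at least $m\delta$. For a nonnegative Schwartz function $\phi$, we have

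$$\phi(x)\le\frac1{m\delta}\int_x^{x+m\delta}\phi+\int_x^{x+m\delta}|\phi'|.$$

Summing over each of the $m$ sequences, we obtain

$$\sum_i\phi(x_i)\le\frac1\delta\int\phi+m\int|\phi'|\qquad\text{almost surely.}\tag{9}$$

Fix a rational $W\in(1,1+B)$ and put $\beta=(1+B-W)/2$. Let $\phi\in\mathcal S_\beta$ be nonnegative. For a given $n$, take $v$ from Lemma 3, and set

$$h_R=1+R\,v^2w_R,\qquad R\ge1/\beta.$$

Then $h_R-1\in\mathcal S_{B-\beta}$, so Lemma 6 applies.

Fix $x$, and let $\kappa_n(x)=\sum_{|k|\le n}s_k(x)^2$. The function $G=\sum_{|k|\le n}s_k(x)s_k$ satisfies $G(x)=\|G\|^2=\kappa_n(x)$. By (6), $G=vg$ for some $g\in\mathcal H$. As $R\to\infty$,

$$\frac1Rh_R(x)|g(x)|^2\to\kappa_n(x)^2,\qquad\frac1R\int h_R|g|^2\to\kappa_n(x).$$

Using this $g$ in (7) gives $\liminf_R\rho_{h_R}(x)\ge\kappa_n(x)$; the bound is trivial when $\kappa_n(x)=0$.

Inequality (9) also holds almost surely under $\Pr_{h_R}$. Hence (8) and Fatou's lemma yield

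$$\int\phi\,\kappa_n\le\frac1\delta\int\phi+m\int|\phi'|.$$

By (F1), $\kappa_n$ increases to $W$ as $n\to\infty$. Now take $\phi=w_L$ and let $L\to\infty$. Then $\int\phi\to\infty$ while $\int|\phi'|$ is constant, so $W\le1/\delta$. Letting $W\uparrow1+B$ gives $\delta\le1/(1+B)$, a contradiction. ∎

It follows that $\mu(B)\le1/(1+B)$. Equality is attained by the process of Proposition 1 on the lattice $(1+B)^{-1}\mathbb Z$.

### C. Proof of Theorem 2(b)

Let $A$ be a bounded interval. Choose a nonnegative $\phi\in\mathcal S_{B/2}$ with $\phi\ge1$ on $A$. Then choose $R>0$ so that

$$(1+B)\int_{|x|>R}\phi<1 .$$

Consider the weights

$$h_m(x)=1+(x/R)^{2m}w_{2/B}(x).$$

They satisfy $h_m-1\in\mathcal S_{B/2}$. They are at most $2$ on $[-R,R]$, and tend to infinity uniformly on $[2R,3R]$.

We claim that $\rho_{h_m}(x)\to0$ for each $|x|\le R$. Let $g_m\in\mathcal H$ be any sequence with $\int h_m|g_m|^2=1$. Then $\|g_m\|\le1$ and $\int_{2R}^{3R}|g_m|^2\to0$. Every weak limit point of the sequence is an entire function that vanishes on $[2R,3R]$, and is therefore zero. Thus $g_m\to0$ weakly, and

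$$h_m(x)|g_m(x)|^2\le2|\langle g_m,S_x\rangle|^2\to0.$$

This proves the claim.

Since $\rho_{h_m}\le1+B$, dominated convergence and (8) give

$$\limsup_m\,\mathbb E_{h_m}\sum_i\phi(x_i)\le(1+B)\int_{|x|>R}\phi<1 .$$

For large $m$, the expected number of points in $A$ under $\Pr_{h_m}$ is therefore less than $1$. So $A$ is empty with positive probability under $\Pr_{h_m}$, and hence under $\Pr$. ∎

An empty interval lies between two consecutive points of $\Xi$, so $\lambda(B)=\infty$.

### D. Prior Work on Gaps

The lower bound $\mu(1)\ge1/2$ comes from [8], [15]. As noted in [9], the method of Carneiro, Chandee, Littmann and Milinovich [3] points to the upper bound $0.606894$. That method uses only the pair correlation. The weights above involve correlations of all orders, and this is what allows us to close the gap.

## VI. Zeros of the Zeta Function

Let $0<\gamma_1\le\gamma_2\le\cdots$ be the ordinates of the nontrivial zeros, listed with multiplicity. Put $y_j=\frac{\gamma_j}{2\pi}\log\frac{\gamma_j}{2\pi}$, so that $\#\{j:y_j\le T\}\sim T$. Let $\Xi_T=\{y_j-t\}$, where $t$ is uniform on $[0,T]$.

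Let $\mathrm H(B)$ be the hypothesis that, for $\Xi_T$, the left side of (3) converges to the right side as $T\to\infty$, for every $n$ and every $\eta$ in Definition 1. This is a band-limited form of the GUE conjecture.

**Corollary 1.** *Assume $\mathrm H(B)$ for some $B>0$. For every $\delta>1/(1+B)$ and every $\ell>0$, the sets*

$$\{j:y_{j+1}-y_j<\delta\}\qquad\text{and}\qquad\{j:y_{j+1}-y_j>\ell\}$$

*have positive lower density.*

*Proof.* See Appendix C. ∎

Thus agreement with the sine process at any fixed bandwidth, however small, already forces arbitrarily large normalized gaps. The corollary is conditional. The theorem of Rudnick and Sarnak [13] covers spectra in $\sum_j|\xi_j|<2$, and this set contains $[-B,B]^n$ only when $n<2/B$.

## VII. Determinantal Processes in $\mathbb R^d$

Let $\Omega\subset\mathbb R^d$ be a convex body. Let $\sigma$ be measurable, with $0<\sigma\le1$ on $\Omega$ and $\sigma=0$ elsewhere, and put

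$$K(x)=\int\sigma(\xi)e^{2\pi i\langle x,\xi\rangle}d\xi .$$

By (F4), there is a stationary process with correlation functions $\det[K(x_i-x_j)]$. Let $\mathcal B$ be an origin-symmetric convex body. We define a *$\mathcal B$-mimic* of this process as in Definition 1, using test functions with spectrum in $\mathcal B^n$.

**Theorem 3.** *A full-rank lattice $\Lambda\subset\mathbb R^d$ carries a $\mathcal B$-mimic if and only if*

$$\Lambda^*\cap\operatorname{int}(\Omega-\Omega+\mathcal B)=\{0\}.\tag{10}$$

*Proof.* See Appendix D. ∎

The condition depends on $\sigma$ only through $\Omega$. In particular, independent thinning of the sine process does not change the threshold in Theorem 1(b). If $\Omega$ and $\mathcal B$ are balls of radii $r$ and $B$, then (10) says that the nonzero vectors of $\Lambda^*$ have length at least $2r+B$. Finding the sparsest lattice that carries a mimic is then exactly the lattice sphere packing problem.

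## VIII. Conclusion

We have determined the sets that carry a band-limited mimic of the sine process, and the extremal gaps of such a process. Both the support and the separation are governed by the sampling rate $1+B$, of which the observer contributes $B$ and the sine process contributes $1$.

Two questions are not settled here. The first is whether a $B$-mimic with separation exactly $1/(1+B)$ must lie on a translate of a lattice. The second is to find the extremal gaps when agreement is required only for $\sum_j|\xi_j|<2$. Identity (4) is not available under that weaker assumption.

## Appendix A: Proof of Lemma 5

The argument is Choquet's method of adapted spaces [4]. Let $V$ consist of the real functions in $\bigcup_{W<W_0}\mathcal S_W$. Let $X$ be the space of real continuous functions on $E$ that decay faster than every power.

By hypothesis, $F|_E\mapsto\int F$ is a well-defined positive functional on $V|_E$. By Lemma 1, every element of $X$ is dominated by an element of $V|_E$. The M. Riesz extension theorem therefore extends the functional to a positive functional $\mathcal L$ on $X$. On $C_c(E)$, it is given by a positive Radon measure $\nu$.

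Let $0\le\chi_R\le1$ be continuous compactly supported cutoffs, increasing in $R$ and equal to $1$ on $[-R,R]$. For nonnegative $q\in X$,

$$0\le\mathcal L(q)-\int q\chi_R\,d\nu\le R^{-2}\mathcal L(x^2q).$$

Letting $R\to\infty$ shows that $\nu$ represents $\mathcal L$ on all of $X$. In particular, $\int F\,d\nu=\int F$ for $F\in V$.

Applying this to the translates of one majorant shows that $\nu$ has uniformly bounded mass on unit intervals. For real $F\in\mathcal S_{W_0}$, apply the identity to $F(tx)$ and let $t\uparrow1$, using dominated convergence. Complex $F$ are handled by taking real and imaginary parts. ∎

## Appendix B: A Mimic Is Unbounded in Both Directions

Fix $c$, and let $A_c$ be the event that $\Xi$ has no point in $(c,\infty)$. Put $f(x)=w_R(x-y)$ with $R\ge1/B$. Since $0\le T_f\le I$, Lemma 2 gives

$$\mathbb E\prod_i(1-f(x_i))=\det(I-T_f)\le e^{-\operatorname{tr}T_f}=e^{-R\int w}.$$

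The product is always nonnegative, and on $A_c$ it is at least $1-\sum_{x_i\le c}f(x_i)$. Hence

$$\Pr[A_c]\le e^{-R\int w}+\mathbb E\sum_{x_i\le c}f(x_i).$$

The last term tends to $0$ as $y\to\infty$, because the expected number of points in a unit interval is uniformly bounded. Letting $R\to\infty$ then gives $\Pr[A_c]=0$. The other direction is symmetric. ∎

## Appendix C: Proof of Corollary 1

Let $N(t)$ be the number of $y_j$ in $[t,t+1]$. Apply $\mathrm H(B)$ to the tensor powers of a majorant of the indicator of $[0,1]$. This gives $\int_{-\infty}^TN(t)^n\,dt\le C_n(1+T)$ for $T\ge0$. Therefore, for $T\ge1$ and $k\in\mathbb Z$,

$$\mathbb E\big[\#(\Xi_T\cap[k,k+1])^n\big]\le2C_n(1+|k|).\tag{11}$$

So the processes $\Xi_T$ are tight in the vague topology.

Let $\Xi$ be a limit in law along a sequence $T\to\infty$. For continuous compactly supported $\eta$, the variables $\sum^*\eta$ converge in law, and they are uniformly integrable by (11). For Schwartz $\eta$, Hölder's inequality and (11) bound the tails of the sum uniformly in $T$. It follows that $\Xi$ is a $B$-mimic.

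Consider the following two sets of configurations:

- $U_1$: there are two points in $(-L,L)$ at distance less than $\delta$;
- $U_2$: there is no point in $[0,\ell]$, and there is a point in $(-L,0)$.

Both sets are open. By Theorem 2 and Appendix B, both have positive probability for $\Xi$ when $L$ is large. Hence $\Pr[\Xi_T\in U_i]$ is eventually bounded below by a positive constant along the sequence.

Whenever $\Xi_T\in U_i$, there is a gap $y_{j+1}-y_j$ of the corresponding kind with $|y_j-t|<L$. Each gap accounts for a set of $t$ of measure at most $2L$. So, along the sequence, there are at least $cT$ gaps of each kind with $y_j\le2T$, for some $c>0$.

Every sequence $T\to\infty$ has a subsequence to which this applies. Neither lower density can therefore be zero. ∎

## Appendix D: Proof of Theorem 3

Let $\mathcal H_\Omega$ be the space of $L^2$ functions with spectrum in $\Omega$. Let $A$ be the Fourier multiplier $\sqrt\sigma$ on this space. It is a self-adjoint contraction with dense range.

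*Sufficiency.* Assume (10), and put $\nu=(\det\Lambda)\sum_{k\in\Lambda}\delta_k$. By (F3), $\nu$ integrates exactly every Schwartz function with spectrum in $\Omega-\Omega+\mathcal B$. Restriction is therefore an isometry $J:\mathcal H_\Omega\to L^2(\nu)$. The operator $JA^2J^*$ lies between $0$ and $I$, and has kernel $K(x-y)$. The rest of the proof of Proposition 1 applies, since $\det[K(x_i-x_j)]$ has spectrum in $\Omega-\Omega$ in each variable.

*Necessity.* Suppose that $\Lambda$ carries a mimic, and define $T_f$ on $\mathcal H_\Omega$ as before. The proof of Lemma 2, with $\det[K(x_i-x_j)]\le K(0)^n$, gives

$$\mathbb E\prod_i(1+f(x_i))=\det(I+AT_fA)$$

for every real Schwartz function $f$ with spectrum in $\mathcal B$. If such an $f$ is nonnegative on $\Lambda$, the proof of Proposition 2 shows that $AT_fA\ge0$. Since $A$ has dense range,

$$\int f|g|^2\ge0\qquad\text{for all }g\in\mathcal H_\Omega.\tag{12}$$

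For $d=1$, a dilation and a modulation turn (12) into (5). This was the only property of the mimic used in Section IV-D, so (10) follows.

Let $d\ge2$, and suppose that $0\ne z\in\Lambda^*$ lies in the interior of $\Omega-\Omega+\mathcal B$. For some $t>1$ we can write

$$tz=e_1+e_2,\qquad e_1\in\operatorname{int}(\Omega-\Omega),\quad e_2\in\operatorname{int}\mathcal B.$$

We may assume that $e_1,e_2$ are linearly independent. If they are not, add to $e_1$, and subtract from $e_2$, a small vector not parallel to $z$. Complete them to a basis by vectors $e_3,\dots,e_d$ so short that $\sum_{j\ge2}[-e_j,e_j]\subset\operatorname{int}\mathcal B$.

After a linear change of variables, $e_1,\dots,e_d$ is the standard basis. Then, for some $\xi_0$,

$$\xi_0+[-\tfrac12e_1,\tfrac12e_1]\subset\operatorname{int}\Omega,\qquad\{0\}\times[-1,1]^{d-1}\subset\operatorname{int}\mathcal B.\tag{13}$$

Moreover, $\pm z/2$ lie in the open cube $(-\frac12,\frac12)^d$. For large $L$, the functions

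$$G_1=\epsilon w_L,\qquad G_2=w_L\sin\pi\langle z,x\rangle$$

therefore have spectrum in that cube. We have $G_2=0<G_1$ on $\Lambda$, and $\|G_1\|<\|G_2\|$ for small $\epsilon>0$.

Expand $G_j$ in the orthonormal system $\prod_iS(x_i-k_i)$, $k\in\mathbb Z^d$. Let $G_{j,n}$ be the partial sum over $\max_i|k_i|\le n$. These sums converge uniformly, and they factor as

$$G_{j,n}(x)=q_n(x_1)\,r_{j,n}(x),\qquad q_n(x_1)=\frac{\sin\pi x_1}{\prod_{|k|\le n}(x_1-k)}.$$

Here $r_{j,n}$ is a finite sum of terms $p(x_1)\prod_{i\ge2}S(x_i-k_i)$ with $p$ a polynomial. Thus $|r_{j,n}|^2$ has spectrum in $\{0\}\times[-1,1]^{d-1}$.

Choose $R$ and $n$ by Lemma 4, with $R$ so large that both inclusions in (13) survive the addition of $[-1/R,1/R]^d$ to their left sides. Put

$$f=w_R\left(|r_{1,n}|^2-\Big(1-\frac{|x|^2}{R^2}\Big)|r_{2,n}|^2\right),\qquad g=e^{2\pi i\langle\xi_0,x\rangle}q_n(x_1)\,w_R .$$

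Then $f$ is a real Schwartz function with spectrum in $\mathcal B$, and $g\in\mathcal H_\Omega$. Since $f|g|^2=F_{R,n}$, we have $f>0$ at the lattice points with $|x|\le R$. Also $f\ge0$ for $|x|\ge R$. But $\int f|g|^2<0$, which contradicts (12). ∎

## References

[1] R. P. Boas, *Entire Functions*. New York: Academic Press, 1954.

[2] A. I. Bufetov, "Multiplicative functionals of determinantal processes," *Russian Math. Surveys*, vol. 67, 2012.

[3] E. Carneiro, V. Chandee, F. Littmann, and M. B. Milinovich, "Hilbert spaces and the pair correlation of zeros of the Riemann zeta-function," *J. Reine Angew. Math.*, vol. 725, 2017.

[4] G. Choquet, *Lectures on Analysis*, vol. II. New York: Benjamin, 1969.

[5] J. B. Conrey and H. Iwaniec, "Spacing of zeros of Hecke $L$-functions and the class number problem," *Acta Arith.*, vol. 103, 2002.

[6] J. B. Hough, M. Krishnapur, Y. Peres, and B. Virág, "Determinantal processes and independence," *Probab. Surveys*, vol. 3, 2006.

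[7] M. N. Kolountzakis, N. Lev, and M. Matolcsi, "The Turán and Delsarte problems and their duals," arXiv:2510.10172.

[8] J. C. Lagarias and B. Rodgers, "Higher correlations and the Alternative Hypothesis," *Q. J. Math.*, vol. 71, 2020.

[9] J. C. Lagarias and B. Rodgers, "Band-limited mimicry of point processes by point processes supported on a lattice," *Ann. Appl. Probab.*, vol. 31, 2021.

[10] O. Macchi, "The coincidence approach to stochastic point processes," *Adv. Appl. Probab.*, vol. 7, 1975.

[11] H. L. Montgomery, "The pair correlation of zeros of the zeta function," in *Proc. Sympos. Pure Math.*, vol. 24, 1973.

[12] H. L. Montgomery and A. M. Odlyzko, "Gaps between zeros of the zeta function," in *Topics in Classical Number Theory*, Colloq. Math. Soc. János Bolyai, vol. 34, 1984.

[13] Z. Rudnick and P. Sarnak, "Zeros of principal $L$-functions and random matrix theory," *Duke Math. J.*, vol. 81, 1996.

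[14] A. Soshnikov, "Determinantal random point fields," *Russian Math. Surveys*, vol. 55, 2000.

[15] T. Tao, "The alternative hypothesis for unitary matrices," *What's New* (weblog), 2019.

[16] S. Vatedka, N. Kashyap, and A. Thangaraj, "Secure compute-and-forward in a bidirectional relay," arXiv:1206.3392.
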